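\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cin}{c_{\rm in}}
\newcommand{\cout}{c_{\rm out}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Short proofs of circular symmetry for steady Euler flows in annular domains and in domains with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamel and Nadirashvili proved that a steady planar Euler flow without stagnation points in an annulus, the exterior of a disk, a punctured disk or the punctured plane is circular, under suitable conditions at the two ends of the domain. We give two short arguments. The first is a monotonicity formula: a weighted integral of the squared speed along a streamline is nondecreasing from the inner boundary to the outer one, whatever the sign of the vorticity. It vanishes at circular walls and at boundaries with constant speed. This settles the bounded annulus and the related Serrin-type problems, with neither reflection nor rearrangement. The second argument maximizes one explicit function of two points. It covers the four geometries together and uses only the strong maximum principle and the Hopf lemma.
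\end{abstract}

\tableofcontents

\section{Introduction and main results}

For $0\le a<b\le\infty$, let
$$\Omega_{a,b}=\{x\in\R^2:\ a<|x|<b\}.$$
We write $B_r$ and $C_r$ for the open disk and the circle of radius $r$ about the origin, $(r,\theta)$ for polar coordinates and $(e_r,e_\theta)$ for the polar frame. The \emph{walls} of $\Omega_{a,b}$ are $C_a$ if $a>0$, and $C_b$ if $b<\infty$. A \emph{flow} is a $C^2$ vector field $v$ which, for some pressure $p$, solves the steady Euler equations
\begin{equation}\label{euler}
v\cdot\nabla v+\nabla p=0,\qquad \dv v=0.
\end{equation}
Its zeros are called stagnation points. It is \emph{circular} if it has the form $v(x)=V(|x|)\,e_\theta(x)$.

\subsection{The Liouville-type theorem in $\Omega_{a,b}$}

Our purpose is to give a simple proof of the following result. It contains Theorems~1.1, 1.2, 1.3, 1.5 and~1.8 of Hamel and Nadirashvili~\cite{hn}.

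\begin{theo}\label{main}
Let $0\le a<b\le\infty$, and let $v\in C^2(\overline{\Omega_{a,b}}\setminus\{0\})$ be a flow with $|v|>0$ in $\Omega_{a,b}$ and $v\cdot e_r=0$ on the walls. Suppose that
\begin{itemize}
\item[\rm(i)] $v$ does not vanish identically on any wall;
\item[\rm(ii)] if $a=0$, then $\int_{C_r}|v\cdot e_r|\to0$ as $r\to0$;
\item[\rm(iii)] if $b=\infty$, then $\liminf_{|x|\to\infty}|v|>0$ and $v\cdot e_r=o(1/|x|)$ as $|x|\to\infty$.
\end{itemize}
Then $v(x)=V(|x|)\,e_\theta(x)$, where $V$ is of class $C^2$ and has no zero in $[a,b]\cap(0,\infty)$.
\end{theo}

The proof in~\cite{hn} first derives a semilinear elliptic equation for the stream function. In a bounded annulus, the symmetry then comes from a theorem of Sirakov~\cite{si}, proved by moving planes. In the other three geometries, a moving plane comparison is established between two streamlines, by means of the maximum principle in sets of small measure. It is combined with a geometric study of the large streamlines and with a limiting argument for each geometry.

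Wang and Zhan~\cite{wz} later showed that, in a bounded annulus, the flow is circular even without~(i). This answered a question raised in~\cite{hn}. Their proof, like the related ones of Ruiz~\cite{ru} and of Drivas and Nualart~\cite{dn}, relies on Brock's theory of continuous Steiner symmetrization~\cite{br}. Our proof for bounded annuli gives this improvement at no extra cost.

\subsection{Serrin-type problems with free boundaries}

The same method applies when the domain is unknown and the speed is constant on each component of its boundary.

\begin{theo}\label{free}
Let $G$ and $G'$ be bounded simply connected $C^2$ domains with $\overline{G'}\subset G$.
\begin{itemize}
\item[\rm(a)] Let $v\in C^2(\overline G)$ be a flow which is tangent to $\partial G$, has constant norm on $\partial G$, and has exactly one stagnation point in $G$. Then $G$ is a disk centered at that point, and $v$ is circular about it.
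\item[\rm(b)] Let $v\in C^2(\overline G\setminus G')$ be a flow which is tangent to $\partial G$ and $\partial G'$, has constant norm on each of them, and has no stagnation point in $G\setminus\overline{G'}$. Then $G$ and $G'$ are concentric disks, and $v$ is circular about their center.
\end{itemize}
\end{theo}

For positive boundary speeds, these are Theorems~1.10 and~1.13 of~\cite{hn}, whose proofs use Serrin's corner lemma~\cite{se} and the symmetry theorems of Reichel~\cite{re} and Sirakov~\cite{si}. Vanishing boundary speeds were treated in~\cite{wz}; see also~\cite{ru}.

\subsection{A monotonicity formula and a two-point criterion}

In what follows, $\Omega$ is $\Omega_{a,b}$, or $G\setminus\overline{G'}$, or $G$ minus a point. It has an inner end and an outer end. We call a function $u\in C^3(\Omega)$ \emph{admissible} if $\nabla^\perp u=(-\partial_2u,\partial_1u)$ is a flow without stagnation points in $\Omega$, and if $u$ has limits $\cin$ and $\cout$ at the inner and outer ends, with
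$$-\infty\le\cin<\cout\le+\infty.$$
As recalled in Section~\ref{prelim}, for $\cin<t<\cout$ the streamline $\Gamma_t=\{u=t\}$ is then a Jordan curve. Let $D_t$ be the domain it encloses and $n$ its outward unit normal. Let $\psi_t$ be the torsion function of $D_t$, normalized by
$$-\Delta\psi_t=2\ \text{ in }D_t,\qquad\psi_t=0\ \text{ on }\Gamma_t.$$

\begin{pro}\label{mono}
If $u$ is admissible, then the function
\begin{equation}\label{defI}
I(t)=\int_{\Gamma_t}|\nabla u|^2\,\big(|\nabla\psi_t|-x\cdot n\big)
\end{equation}
is nondecreasing in $(\cin,\cout)$. If it is constant, then the curves $\Gamma_t$ are concentric circles.
\end{pro}

The weight $|\nabla\psi_t|-x\cdot n$ vanishes identically when $\Gamma_t$ is a circle about the origin, and it always has mean zero. Thus $I$ vanishes both on circular walls and on streamlines with constant speed. In bounded annuli and in Theorem~\ref{free}, this observation is essentially the whole proof.

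We have not found Proposition~\ref{mono} in the literature, but its ingredients are known. The weight is the normal component of $-x-\nabla\psi_t$. G\'omez-Serrano, Park, Shi and Yao~\cite{gpsy} used this vector field to prove the symmetry of vortex patches and of flows with nonnegative vorticity. We also use the Rellich--Pohozaev identity, a domain variation in the manner of Hadamard, and the square root of Weinberger's $P$-function~\cite{we}. In contrast with~\cite{gpsy} and with the isoperimetric method of Lions~\cite{li}, no sign condition is needed, because the vorticity cancels out of $I'$.

Near a puncture or near infinity, Theorem~\ref{main} gives no upper bound on $|v|$, and we do not know how to control $I$ there. We use the following criterion instead.

\begin{pro}\label{two}
Let $u$ be admissible in $\Omega_{a,b}$, with $0\le a<b\le\infty$. If
\begin{equation}\label{ends}
\partial_\theta u=o(|\nabla u|)\quad\text{as }|x|\to a\text{ and as }|x|\to b,
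\end{equation}
then $u$ is radially symmetric.
\end{pro}

The proof is a form of the reflection principle of Alexandrov~\cite{al}, brought to elliptic boundary value problems in~\cite{se,gnn}. Locating the critical plane by maximizing over midpoints of chords is an idea found in Korevaar, Kusner and Solomon~\cite{kks}. Here we maximize over all pairs of points, hence over all directions at once, and~\eqref{ends} keeps the extremal pair away from the ends. There is then no plane to start or to move, no small-measure maximum principle, and no approximation of the domain.

We quote only the following facts on linear elliptic equations from~\cite{gt}.
\begin{itemize}
\item \emph{Strong maximum principle and Hopf lemma} (Section~3.2). Let $w\ge0$ solve $\Delta w+cw=0$ in a disk, with $c$ bounded. Then $w\equiv0$ or $w>0$. In the second case, if $w$ is $C^1$ up to a boundary point where it vanishes, its inward normal derivative is positive there.
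\item \emph{Boundary regularity} (Theorems~6.14, 8.33 and~8.34), used only for Proposition~\ref{mono}. In a bounded $C^3$ domain and for $0<\alpha<1$, the torsion function is $C^{2,\alpha}$ up to the boundary, and the harmonic extension of $C^2$ boundary data is $C^{1,\alpha}$ up to the boundary. Their $C^{1,\alpha}$ norms stay bounded when the domains are uniformly bounded and uniformly $C^3$ and the data are bounded in $C^2$.
\end{itemize}

\subsubsection*{Organization of the paper}

Section~\ref{prelim} collects the elementary properties of the stream function. Theorem~\ref{main} is proved in Section~\ref{fixed}, Theorem~\ref{free} in Section~\ref{serrin}, and the two propositions in Section~\ref{props}. The two methods are independent. Sections~\ref{prelim}, \ref{bounded} and~\ref{proofmono} give a complete proof for bounded annuli. Sections~\ref{prelim}, \ref{all} and~\ref{prooftwo} give a complete proof of Theorem~\ref{main} in all cases.

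\section{Preliminaries on the stream function}\label{prelim}

The facts in this section are known from~\cite[Section~2]{hn}, and the argument with $\min_{C_r}u$ below comes from there. We include their proofs.

\begin{lem}\label{stream}
Let $v$ be as in Theorem~\ref{main}, where {\rm(i)} may be omitted, or as in Theorem~\ref{free}. In case~{\rm(a)} of the latter, let $\Omega$ be $G$ minus the stagnation point. Then $v$ or $-v$ is equal to $\nabla^\perp u$ for an admissible function $u$.
\end{lem}

\begin{proof}
The flux of $v$ is the same through all simple loops around the hole of $\Omega$, and it is zero by the assumption at the inner end. Hence $v=\nabla^\perp u$, where $u$ is $C^3$ wherever $v$ is $C^2$. This function is constant on each boundary curve, and it is continuous at the stagnation point in case~(a).

Consider an end $a=0$ or $b=\infty$ of $\Omega_{a,b}$. The continuous function $r\mapsto\min_{C_r}u$ has no local minimum in $(a,b)$, since $u$ has no critical point. It therefore has a limit in $[-\infty,+\infty]$ at that end. The oscillation of $u$ on $C_r$ is at most $\int_{C_r}|v\cdot e_r|$, which tends to $0$. So $u$ has the same limit.

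In all cases the limits at the two ends differ, for otherwise $u$ would have an extremum in $\Omega$. Changing $(v,u)$ to $(-v,-u)$ if necessary gives $\cin<\cout$.
\end{proof}

From now on we assume, as we may, that $v=\nabla^\perp u$ with $u$ admissible.

\begin{lem}\label{levels}
An admissible function $u$ is a proper map from $\Omega$ onto $J=(\cin,\cout)$. Each $\Gamma_t$, $t\in J$, is a $C^3$ Jordan curve, and $D_t$ is the union of $\{u<t\}$ and the hole of $\Omega$. Moreover,
\begin{equation}\label{semi}
\Delta u=F(u)\ \text{ in }\Omega,\quad\text{with }F\in C^1(J).
\end{equation}
\end{lem}

\begin{proof}
Since $u$ has no extremum in $\Omega$, its range is $J$, and the limits at the ends make it proper. Along a trajectory of $\nabla u/|\nabla u|^2$, the function $u$ increases at unit rate. By properness, every trajectory thus meets every level set exactly once. Following the trajectories maps $\Omega$ continuously onto $\Gamma_t$, so the compact $C^3$ curve $\Gamma_t$ is connected. The union of $\{u<t\}$ and the hole is a bounded open set with boundary $\Gamma_t$, hence it is $D_t$.

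The curl of~\eqref{euler} reads $\nabla^\perp u\cdot\nabla\Delta u=0$. So $\Delta u$ has a constant value $F(t)$ on $\Gamma_t$. Evaluating $\Delta u$ along one of the above trajectories shows that $F$ is $C^1$.
\end{proof}

\section{Proof of Theorem~\ref{main} in the fixed domains $\Omega_{a,b}$}\label{fixed}

It is enough to show that $u$ is radial. Indeed, $v=V(|x|)\,e_\theta$ then holds with $V(r)=v_2(r,0)$, which is $C^2$. This function has no zero in $(a,b)$, and none on the walls by~(i).

\subsection{Bounded annuli, by monotonicity}\label{bounded}

Let $0<a<b<\infty$. We do not use~(i) to show that $u$ is radial. Extend $|v|^2$ to a function $\varphi\in C^2(\R^2)$. Since $|\nabla\psi_t|=-\partial_n\psi_t$ on $\Gamma_t$, Green's formula gives
$$I(t)=\int_{D_t}(\psi_t\Delta\varphi+2\varphi)-\int_{D_t}\dv(\varphi x)=\int_{D_t}(\psi_t\Delta\varphi-x\cdot\nabla\varphi).$$
Let $t$ tend to $\cin$ or to $\cout$, and put $\rho=a$ or $\rho=b$ accordingly. Then $B_{\rho-\delta}\subset D_t\subset B_{\rho+\delta}$ with $\delta\to0$. By comparison with the torsion functions of these two disks, $\psi_t$, extended by zero, converges uniformly to $\psi=\frac12(\rho^2-|x|^2)_+$. As $\nabla\psi=-x$ in $B_\rho$,
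$$I(t)\longrightarrow\int_{B_\rho}\dv(\psi\nabla\varphi)=0.$$
The nondecreasing function $I$ tends to $0$ at both ends, so it is constant. By Proposition~\ref{mono}, the streamlines are concentric circles. They fill $\Omega_{a,b}$, so their center is the origin.\qed

\subsection{The four geometries together, by the two-point criterion}\label{all}

Let $0\le a<b\le\infty$. By Proposition~\ref{two}, we only need to check~\eqref{ends}. At a puncture, it follows from $|\partial_\theta u|\le|x|\,|\nabla u|$. At infinity, it follows from~(iii), because $\partial_\theta u=-|x|\,v\cdot e_r$.

Consider a wall $C_a$. By compactness, it suffices to prove that $\partial_\theta u=o(|\nabla u|)$ as $x\to x_0$, for each $x_0\in C_a$. On $C_a$ we have $\partial_\theta u=0$ and $\partial_ru\ge0$. The claim is therefore clear if $v(x_0)\ne0$, and we suppose that $v(x_0)=0$.

By~(i), $\partial_ru>0$ at some point of $C_a$. Restricting~\eqref{semi} to a short radial segment from that point shows that $F$ is $C^1$ up to $\cin$. If $F(\cin)$ were zero, the Hopf lemma applied to $u-\cin$ would give $\nabla u(x_0)\neq0$. Hence
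$$\partial_r^2u(x_0)=\Delta u(x_0)=F(\cin)\ne0,$$
and this number is positive because $u>\cin$ in $\Omega_{a,b}$. Also $\partial_\theta\partial_ru(x_0)=0$, since $x_0$ minimizes $\partial_ru$ on $C_a$. Integrating in $r$ from the wall, we get
$$\partial_ru\ge\tfrac12F(\cin)\,(r-a)\quad\text{and}\quad\partial_\theta u=o(r-a)\quad\text{as }x\to x_0.$$
This proves the claim. For a wall $C_b$, replace $u-\cin$ by $\cout-u$ and $r-a$ by $b-r$.\qed

\section{Proof of the Serrin-type Theorem~\ref{free}}\label{serrin}

Fix one end of $\Omega$, and let $k$ be the constant value of $|v|$ there. At the stagnation point of case~(a), $k=0$. Both $|\nabla\psi_t|$ and $x\cdot n$ have integral $2|D_t|$ on $\Gamma_t$, so
$$I(t)=\int_{\Gamma_t}(|v|^2-k^2)\,|\nabla\psi_t|-\int_{\Gamma_t}(|v|^2-k^2)\,x\cdot n.$$
Let $\Gamma_t$ approach the chosen end. The first integral is at most $2|G|\max_{\Gamma_t}\big||v|^2-k^2\big|$ in absolute value, and this tends to $0$. The second is, up to sign, the integral of the bounded function $\dv\big((|v|^2-k^2)x\big)$ over the region between $\Gamma_t$ and that end. The area of this region tends to $0$.

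Thus $I$ tends to $0$ at both ends. By Proposition~\ref{mono}, the level sets of $u$ are concentric circles. Since they fill $\Omega$, both conclusions follow.\qed

\section{Proof of Propositions~\ref{mono} and~\ref{two}}\label{props}

\subsection{The monotonicity formula}\label{proofmono}

Put $q=|\nabla u|$, so that $n=\nabla u/q$, and let $\kappa=\dv n$ be the curvature of the streamlines. Equation~\eqref{semi} becomes
\begin{equation}\label{vort}
\partial_nq+\kappa q=F(t)\quad\text{on }\Gamma_t.
\end{equation}
On $\Gamma_t$, put $g_t=|\nabla\psi_t|=-\partial_n\psi_t$, which is positive by the Hopf lemma for superharmonic functions. Let $H_t$ be the harmonic function in $D_t$ equal to $q^2$ on $\Gamma_t$. We drop the index $t$ when it is fixed, and we define
$$S=\sqrt H,\qquad N=\sqrt{|\nabla\psi|^2+2\psi}.$$
These two functions are positive and $C^1$ in $\overline{D_t}$, and smooth in $D_t$. On $\Gamma_t$ we have $S=q$ and $N=g$. We shall show that
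\begin{equation}\label{formula}
I'(t)=2\int_{\Gamma_t}(S\,\partial_nN-N\,\partial_nS),
\end{equation}
and then that $N$ is subharmonic and $S$ is superharmonic.

\medskip\noindent\emph{Step 1: proof of~\eqref{formula}.} The field $2(x\cdot\nabla u)\nabla u-q^2x$ has divergence $2(x\cdot\nabla u)\Delta u$, and its normal component on $\Gamma_t$ is $q^2\,x\cdot n$. By the coarea formula,
\begin{equation}\label{poho}
\frac{d}{dt}\int_{\Gamma_t}q^2\,x\cdot n=2F(t)\int_{\Gamma_t}x\cdot n=4F(t)\,|D_t|.
\end{equation}

Next let $M(t)=\int_{\Gamma_t}q^2g_t$. Green's formula gives $\int_{\Gamma_s}hg_s=2\int_{D_s}h$ for every harmonic function $h\in C^1(\overline{D_s})$. Applying it to $H_t$ in $D_t$ and in $D_s$, with $s<t$, we find
$$M(t)-M(s)=2\int_{D_t\setminus D_s}H_t+\int_{\Gamma_s}(H_t-q^2)\,g_s.$$
Since $H_t=q^2$ on $\Gamma_t$, the value of $H_t-q^2$ at a point of $\Gamma_s$ is the time integral of $\partial_n(q^2-H_t)/q$ along the trajectory of $n/q$ from that point to $\Gamma_t$. This trajectory takes time $t-s$. Moreover, the curves $\Gamma_t$ are uniformly $C^3$ for $t$ in a compact subset of $J$. The $C^{1,\alpha}$ bounds, the Arzel\`a--Ascoli theorem and uniqueness for the Dirichlet problem then show that $\psi_t$, $H_t$ and their gradients are jointly continuous in $t$ and $x\in\overline{D_t}$. We may thus divide by $t-s$ and let $s$ and $t$ tend to a common value. This gives
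$$M'(t)=\int_{\Gamma_t}\Big(2q+\frac gq\,\partial_n(q^2-H)\Big)=2\int_{\Gamma_t}\big(q+g\,\partial_nq-g\,\partial_nS\big).$$
By~\eqref{vort} and $\int_{\Gamma_t}g=2|D_t|$,
$$M'(t)=4F(t)\,|D_t|+2\int_{\Gamma_t}\big(q\,(1-\kappa g)-g\,\partial_nS\big).$$
When we subtract~\eqref{poho}, the vorticity $F(t)$ disappears.

Finally, on $\Gamma_t$ the equation $\Delta\psi=-2$ reads $D^2\psi(n,n)=\kappa g-2$. Hence
$$N\,\partial_nN=\big(D^2\psi(n,n)+1\big)\,\partial_n\psi=g\,(1-\kappa g).$$
So $\partial_nN=1-\kappa g$, and~\eqref{formula} follows.

\medskip\noindent\emph{Step 2: the sign of $I'$.} Since $S^2$ is harmonic, $S\Delta S=-|\nabla S|^2$. For $N$, introduce the symmetric trace-free matrix $A=D^2\psi+\mathrm{Id}$, with Frobenius norm $|A|$. Differentiating $N^2$ gives
$$N\nabla N=A\nabla\psi,\qquad N\Delta N+|\nabla N|^2=|D^2\psi|^2-2=|A|^2.$$
A symmetric trace-free $2\times2$ matrix satisfies $|A\xi|^2=\frac12|A|^2|\xi|^2$ for all $\xi$. As $|\nabla\psi|\le N$, we get $|\nabla N|^2\le\frac12|A|^2$, and so $N\Delta N\ge\frac12|A|^2$. Apply Green's formula in $\{\psi>\delta\}$ and let $\delta\to0$. Then~\eqref{formula} yields
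\begin{equation}\label{sign}
I'(t)=2\int_{D_t}(S\Delta N-N\Delta S)\ \ge\ \int_{D_t}\Big(\frac SN\,|A|^2+\frac{2N}S\,|\nabla S|^2\Big)\ \ge\ 0.
\end{equation}

\medskip\noindent\emph{Step 3: the equality case.} If $I$ is constant, then~\eqref{sign} gives $D^2\psi_t=-\mathrm{Id}$ and $\nabla S=0$ in every $D_t$. So each $\Gamma_t$ is a circle on which $q$ is constant. It follows that
$$(n\cdot\nabla)n=\frac{\nabla q-(\partial_nq)\,n}{q}=0\quad\text{in }\Omega.$$
The trajectories of $n$ therefore lie on straight lines. Each of these lines is normal to all the circles $\Gamma_t$, so it contains all their centers. Taking two nonparallel such lines shows that the centers coincide.\qed

\subsection{The two-point criterion}\label{prooftwo}

Write $\Omega=\Omega_{a,b}$. For distinct points $x,y\in\Omega$, let
$$\Lambda(x,y)=\frac{|x|^2-|y|^2}{2\,|x-y|}=\frac{x+y}2\cdot\frac{x-y}{|x-y|}$$
be the signed distance from the origin to their perpendicular bisector, and set
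$$\lambda=\sup\big\{\Lambda(x,y):\ u(x)<u(y)\big\}.$$
It suffices to prove that $\lambda\le0$. Indeed, $|x|>|y|$ then implies $u(x)\ge u(y)$. By continuity, the same holds when $|x|=|y|$, so $u$ is radial. Suppose from now on that $\lambda\in(0,+\infty]$.

\medskip\noindent\emph{Step 1: if $u(x)<u(y)$ and $x,y$ tend to the same end, then $\limsup\Lambda(x,y)\le0$.} At a puncture this is clear, since $\Lambda(x,y)\le(|x|+|y|)/2$.

Near any other end, $1/r$ is bounded, so~\eqref{ends} gives $\partial_ru\ne0$ and $\partial_\theta u=o(|\partial_ru|)$. The sign of $\partial_ru$ is positive there, because $\cin<u<\cout$. Given $\varepsilon>0$, we thus have
$$\partial_ru>0\quad\text{and}\quad|\partial_\theta u|\le\varepsilon\,\partial_ru$$
in an annular neighborhood of the end. Let $x,y$ lie in it, with $u(x)<u(y)$ and $|x|>|y|$. Go from $y$ to $x$ along the path which is affine in $(r,\theta)$ and turns by an angle $\beta\in[-\pi,\pi]$. The derivative of $u$ along this path is
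$$(|x|-|y|)\,\partial_ru+\beta\,\partial_\theta u\ \ge\ \big(|x|-|y|-\varepsilon|\beta|\big)\,\partial_ru.$$
It is negative somewhere, so $|x|-|y|<\varepsilon|\beta|$. On the other hand,
$$|x-y|\ge(|x|+|y|)\sin\frac{|\beta|}2\ge(|x|+|y|)\,\frac{|\beta|}\pi.$$
Therefore $\Lambda(x,y)\le\pi\varepsilon/2$.

\medskip\noindent\emph{Step 2: an extremal pair.} Choose $x_k,y_k$ with $u(x_k)<u(y_k)$, $|x_k|>|y_k|$ and $\Lambda(x_k,y_k)\to\lambda$. If $|y_k|\to a$ along a subsequence, then $u(y_k)\to\cin$. This forces $u(x_k)\to\cin$ and $|x_k|\to a$, contrary to Step~1. In the same way, $|x_k|\to b$ is impossible. So, along a subsequence,
$$x_k\to x\in\Omega,\qquad y_k\to y\in\Omega,\qquad\frac{x_k-y_k}{|x_k-y_k|}\to e.$$
In particular $\lambda=(x+y)\cdot e/2$ is finite. Consider the half-plane $P=\{z:z\cdot e>\lambda\}$ and the reflection $z^*=z-2(z\cdot e-\lambda)e$ in its boundary. Then $x\in\overline P$, $y=x^*$ and $u(x)\le u(x^*)$. Since $\lambda>0$, we also have $|z^*|<|z|$ for all $z\in P$.

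\medskip\noindent\emph{Step 3: contradiction.} Let
$$w(z)=u(z)-u(z^*),\qquad U=\{z\in P:\ z\in\Omega,\ z^*\in\Omega\}.$$
We have $w\ge0$ in $U$. Otherwise $u(z+se)<u(z^*)$ for some $z\in U$ and some small $s>0$, whereas $\Lambda(z+se,z^*)=\lambda+s/2$. By~\eqref{semi}, $w$ solves an equation $\Delta w+cw=0$, with $c$ locally bounded, on the set where both $z$ and $z^*$ belong to $\Omega$. By the strong maximum principle, the set $Z=\{z\in U:w(z)=0\}$ is open.

This set is also closed in $P$. To see it, extend $u$ to $\overline\Omega$ by its limits, and let $z\in P\cap\overline Z$. Then $a\le|z^*|<|z|\le b$, so
$$\cin<u(z)=u(z^*)<\cout.$$
Hence $z$ and $z^*$ both lie in $\Omega$, and $z\in Z$. Now the point $2\lambda e\in P$ is not in $Z$, because its reflection is the origin. As $P$ is connected, $Z$ is empty, that is, $w>0$ in $U$.

Since $w(x)\le0$, the point $x$ must lie on $\partial P$, and so $x=y$. The Hopf lemma at $x$ gives $2\,\partial_eu(x)=\partial_ew(x)>0$. But
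$$\partial_eu(x)=\lim_{k\to\infty}\frac{u(x_k)-u(y_k)}{|x_k-y_k|}\le0.$$
This contradiction shows that $\lambda\le0$.\qed

\end{document}
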